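\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\newtheorem{Ex}{Example}[section]
\newtheorem{Remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\mathrm d}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ga}{\mathfrak a}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gn}{\mathfrak n}
\newcommand{\sL}{\mathsf L}

\title{Splitting, stability and linearisation\\ of Nijenhuis operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bolsinov, Konyaev and Matveev proved that a formal or real analytic Nijenhuis operator with linear part $\mathrm{diag}(x_1,\dots,x_n)$ is linearisable. We prove this in the smooth category, as a special case of the stability of all direct sums of companion blocks. They have also asked whether every left-symmetric algebra with algebraically independent invariants is non-degenerate. In the analytic category we show that the answer is yes in dimensions $n\le 4$ and no in every dimension $n\ge 5$. The counterexamples come from a classification of analytic Nijenhuis operators whose isotropy algebra has a unit, which shows that such an algebra is analytically non-degenerate if and only if it is rigid.
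\end{abstract}

\tableofcontents

\section{Introduction}

When is a Nijenhuis operator determined, up to a change of coordinates, by its $1$-jet at a point? Here a \emph{Nijenhuis operator} is a field of endomorphisms $L$ such that
$$
\mathcal N_L(\xi,\eta)=L^2[\xi,\eta]+[L\xi,L\eta]-L[L\xi,\eta]-L[\xi,L\eta]
$$
vanishes for all vector fields $\xi,\eta$.

In \cite{BKM}, A.\,Bolsinov, A.\,Konyaev and V.\,Matveev found two situations in which this happens although eigenvalues collide. A single companion block is stable under perturbations of second order \cite[Corollary 4.1]{BKM}. So is $\mathrm{diag}(x_1,\dots,x_n)$, provided the perturbation is formal or analytic \cite[Theorem 5.1]{BKM}. Linear Nijenhuis operators correspond to left-symmetric algebras (LSAs), and the second result says that the diagonal LSA is formally and analytically \emph{non-degenerate}. The same authors posed the following questions.

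\begin{enumerate}
\item Is the diagonal LSA non-degenerate in the smooth category? Is a direct sum of several companion blocks stable? See \cite[Remarks 5.1 and 4.1]{BKM}.
\item Is an LSA non-degenerate whenever the coefficients of the characteristic polynomial of its operator are algebraically independent? See \cite[Problem 70]{Problems}.
\item Is a direct sum of non-degenerate LSAs non-degenerate? See \cite[Remark 5.2]{BKM} and \cite[Problem 71]{Problems}.
\end{enumerate}

Later progress has been in low dimensions. A.\,Konyaev \cite{K1,K2} solved the smooth and analytic linearisation problems in dimension two. M.\,Manenti and S.\,Scapucci \cite{MS} recently answered Question 2 positively in dimension three, in the formal and analytic categories, by going through the classification in \cite{Deg,Sca}. We know of no earlier example of a smoothly non-degenerate LSA of dimension $n\ge3$.

We answer Question 1, answer Question 2 in every dimension in the analytic category, and answer Question 3 for two large classes of algebras. The notation and the facts borrowed from \cite{BKM} are collected in Section \ref{s:def}.

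Section \ref{s:split} contains two splitting theorems. In contrast to \cite[Theorem 3.1]{BKM}, the summands may have common eigenvalues. Theorem \ref{t:stable} says that a Nijenhuis operator whose $1$-jet at one point is close to that of a direct sum of companion blocks is itself such a sum. This holds for smooth operators, and even for operators of class $C^2$. Theorem \ref{t:split} splits an analytic operator whose isotropy algebra is a sum of two algebras with independent invariants.

In Section \ref{s:seven} we prove that an LSA is analytically non-degenerate if the Jacobian of its invariants is non-zero and not divisible by a seventh power (Theorem \ref{t:seven}). This Jacobian has degree $n(n-1)/2$, so Question 2 has a positive answer for $n\le4$. No classification of algebras is used.

Section \ref{s:unit} treats algebras with a unit. Analytic Nijenhuis operators with such an isotropy algebra are classified by the one-parameter deformations of the algebra (Theorem \ref{t:class}). Hence analytic non-degeneracy is equivalent to rigidity, and the same holds for smooth non-degeneracy when the spectrum is real (Theorem \ref{t:rigid}).

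Section \ref{s:appl} gives three applications. We construct polynomial counterexamples to Question 2 for all $n\ge5$ (Theorem \ref{t:counter}). We show that Vinberg's algebras of symmetric matrices are smoothly and analytically non-degenerate. Finally, we answer Question 3 in the analytic category when both summands have independent invariants or both have a unit.

\section{Definitions and basic properties}\label{s:def}

\subsection{Invariant formulas}

All considerations are local. ``Smooth'' means $C^\infty$ and ``analytic'' means real analytic. We write $L-t$ for $L-t\,\Id$, and note that $\mathcal N_{L-t}=\mathcal N_L$ for constant $t$. Put
$$
\chi=\det(t-L)=t^n+\sigma_1t^{n-1}+\dots+\sigma_n,\qquad
J_L=\det\bigl(\partial\sigma_i/\partial x_j\bigr).
$$
The condition $\mathcal N_L=0$ is equivalent to
\begin{equation}\label{e:nij}
\mathcal L_{L\xi}L=L\,\mathcal L_\xi L\quad\text{for all vector fields }\xi .
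\end{equation}
Multiplying by the adjugate of $t-L$ and taking the trace gives \cite[Proposition 2.2]{BKM}
\begin{equation}\label{e:chi}
(L\xi)\chi-t\,\xi\chi=\chi\cdot\xi(\tr L),
\end{equation}
where vector fields act on the coefficients of $\chi$. In particular, $L^*\dd\lambda=\lambda\,\dd\lambda$ for each simple eigenvalue $\lambda$, real or complex. Also, \eqref{e:chi} determines $L$ from $\chi$ wherever $J_L\ne0$, which gives the following.

\begin{Proposition}[{\cite[Corollary 2.2]{BKM}}]\label{p:unique}
Two Nijenhuis operators with the same characteristic polynomial coincide if the Jacobian of its coefficients is non-zero on a dense set.
\end{Proposition}

\subsection{Points of scalar type and left-symmetric algebras}

For an algebra $\ga=(V,*)$ with $V=\R^n$, write $\xi*x=\sL_\xi x=R(x)\xi$. The algebra is \emph{left-symmetric} if $[\sL_\xi,\sL_\eta]=\sL_{\xi*\eta-\eta*\xi}$. This holds exactly when the linear operator field $R(x)$ is Nijenhuis \cite{Win}. If $L$ is Nijenhuis and $L(p)$ is scalar, then $\xi*\eta=(\partial_\eta L)(p)\,\xi$ is a left-symmetric product on the tangent space at $p$. It does not depend on coordinates and defines the \emph{isotropy algebra} \cite[Section 5.1]{BKM}.

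\begin{Definition}
An LSA $\ga$ is \emph{non-degenerate} in a given category if every Nijenhuis operator $L=R(x)+O(|x|^2)$ of that category is taken to $R$ by a change of coordinates of that category which fixes the origin. It \emph{has independent invariants} if $J_R\not\equiv0$, that is, if the coefficients of $\det(t-R(x))$ are algebraically independent. It is \emph{rigid} if all left-symmetric products on $V$ sufficiently close to $*$ are isomorphic to $*$.
\end{Definition}

\section{Splitting theorems and stability}\label{s:split}

\subsection{Direct sums of companion blocks}

The \emph{companion block} of size $k$ is the Nijenhuis operator
$$
\begin{pmatrix}
y_1&1&&\\ \vdots&&\ddots&\\ y_{k-1}&&&1\\ y_k&0&\dots&0
\end{pmatrix},\qquad \chi=t^k-y_1t^{k-1}-\dots-y_k .
$$
We allow the coordinates $y_i$ to be complex, in which case the block is regarded as a real operator on $\C^k=\R^{2k}$. We call an operator \emph{standard} if it is a direct sum of real and complex companion blocks, each in its own group of variables.

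\begin{Theorem}\label{t:stable}
Let $L_0$ be a standard operator on $\R^n$ and let $p\in\R^n$. The $1$-jet $j^1_pL_0$ has a neighbourhood $\mathcal U$ with the following property. If $L$ is a Nijenhuis operator of class $C^r$, $r\in\{2,3,\dots,\infty,\omega\}$, and $j^1_pL\in\mathcal U$, then near $p$ there are $C^r$ coordinates in which $L$ is given by the same formula as $L_0$. If $j^1_pL=j^1_pL_0$, the change of coordinates fixes $p$ and is tangent to the identity.
\end{Theorem}

The formal argument in \cite[Section 5.2]{BKM} reads the change of coordinates off the diagonal entries of the perturbation. We use a non-linear version of this observation, applied at each point separately.

\begin{proof}
Write $\C^n=W_1\oplus\dots\oplus W_m$, where each real block of $L_0$ contributes its complexified tangent space, and each complex block contributes its holomorphic and antiholomorphic tangent spaces. Let $k_\alpha=\dim W_\alpha$. The words ``diagonal'' and ``off-diagonal'' refer to this block decomposition, and $B_\alpha$ denotes the $\alpha$-th diagonal block of a matrix $B$.

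A $1$-jet is a pair $(A,T)$ with $A=L(x)$ and $T_\xi=\partial_\xi L(x)$. A matrix $g\in GL(n,\C)$ transforms it into $(g^{-1}Ag,\ \xi\mapsto g^{-1}T_{g\xi}\,g)$. Put $S_\xi\eta=T_\eta\xi$. The Nijenhuis condition at $x$ is invariant under these transformations and reads
\begin{equation}\label{e:jet}
N_\xi(A)=0\ \text{ for all }\xi,\qquad\text{where }\ N_\xi(B)=T_{B\xi}-BT_\xi+[B,S_\xi].
\end{equation}
For any jet define linear maps
$$
\theta_\alpha:\C^n\to\C^{k_\alpha},\qquad
\theta_\alpha(\xi)=\Bigl(\tr\bigl((A_\alpha)^j\,(T_\xi)_\alpha\bigr)\Bigr)_{j=0,\dots,k_\alpha-1}.
$$
Call the jet \emph{adapted} if $\theta_\alpha|_{W_\beta}=0$ for all $\alpha\ne\beta$.

Consider the jet $(A^0,T^0)$ of $L_0$ at $p$. The matrices $A^0$, $T^0_\xi$ and $S^0_\xi$ are diagonal. Up to constant factors, the components of $\theta^0_\alpha$ are the differentials of the traces of the first $k_\alpha$ powers of the $\alpha$-th block. So this jet is adapted, and $\theta^0_\alpha|_{W_\alpha}$ is invertible. Consequently
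\begin{equation}\label{e:iso}
B\ \mapsto\ \bigl(\theta_\alpha^0\circ B|_{W_\beta}\bigr)_{\alpha\ne\beta}
\end{equation}
is an isomorphism from the space of off-diagonal matrices onto $\bigoplus_{\alpha\ne\beta}\mathrm{Hom}(W_\beta,\C^{k_\alpha})$.

\begin{Lemma}\label{l:gauge}
For each jet near $(A^0,T^0)$ there is a unique small off-diagonal matrix $a$ such that $\Id+a$ transforms it into an adapted jet. The matrix $a$ depends holomorphically on the jet, and is real if the jet is real.
\end{Lemma}

\begin{proof}
At $(A^0,T^0)$ the first variation with respect to $a$ is $\delta A=[A^0,a]$ and $\delta T_\xi=[T^0_\xi,a]+T^0_{a\xi}$. Both commutators are off-diagonal, so $\delta\theta_\alpha(\xi)=\theta^0_\alpha(a\xi)$. Thus the linearisation of the equations $\theta_\alpha|_{W_\beta}=0$ is \eqref{e:iso}, and the implicit function theorem applies. Complex conjugation permutes the $W_\alpha$ and preserves these equations, so reality follows from uniqueness.
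\end{proof}

\begin{Lemma}\label{l:diag}
If an adapted jet near $(A^0,T^0)$ satisfies \eqref{e:jet}, then $A$ is diagonal.
\end{Lemma}

\begin{proof}
Write $A=\Lambda+O$ with $\Lambda$ diagonal and $O$ off-diagonal. Let $\mathcal E(B)$ be the collection of numbers
$$
\tr\bigl((\Lambda_\alpha)^j\,N_\xi(B)_\alpha\bigr),\qquad 0\le j<k_\alpha,\quad \xi\in W_\beta,\quad\beta\ne\alpha .
$$
It is linear in $B$, and $\mathcal E(A)=0$.

We claim that $\mathcal E(\Lambda)=0$. The term $T_{\Lambda\xi}$ contributes $\theta_\alpha(\Lambda\xi)=0$. The term $\Lambda T_\xi$ contributes $\tr\bigl((\Lambda_\alpha)^{j+1}(T_\xi)_\alpha\bigr)$, which vanishes by $\theta_\alpha(\xi)=0$ and the Cayley--Hamilton theorem. The last term contributes $\tr\bigl((\Lambda_\alpha)^j[\Lambda_\alpha,(S_\xi)_\alpha]\bigr)=0$. This proves the claim, and hence $\mathcal E(O)=0$.

For the jet $(A^0,T^0)$ and off-diagonal $B$, the matrices $BT^0_\xi$ and $[B,S^0_\xi]$ are off-diagonal, so $\mathcal E$ restricts to \eqref{e:iso}. For nearby jets $\mathcal E$ therefore remains injective on off-diagonal matrices, and $O=0$.
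\end{proof}

Now put $g(x)=\Id+a(j^1_xL)$, a matrix of class $C^{r-1}$. By Lemma \ref{l:diag}, $\Lambda(x)=g^{-1}Lg$ is diagonal. We have $\partial_\xi\Lambda=g^{-1}(\partial_\xi L)g+[\Lambda,g^{-1}\partial_\xi g]$, and so
$$
\Bigl(\tfrac1{j+1}\,\partial_\xi\tr(\Lambda_\alpha)^{j+1}\Bigr)_{j=0,\dots,k_\alpha-1}=\theta_\alpha(g^{-1}\xi),
$$
where $\theta_\alpha$ belongs to the adapted jet at $x$. The right-hand side is of class $C^{r-1}$ and is close to $\theta^0_\alpha(\xi)$. Hence the coefficients of the polynomials $\chi_\alpha=\det(t-\Lambda_\alpha)$ are $n$ functions of class $C^r$ with independent differentials. The polynomials coming from real blocks are real, and the others form conjugate pairs.

Take these coefficients, with the opposite sign, as new real and complex coordinates. Then $L$ and the standard operator have the same characteristic polynomial $\prod\chi_\alpha$. Its coefficients are independent wherever the $\chi_\alpha$ are pairwise coprime, so the two operators coincide by Proposition \ref{p:unique}. If $j^1_pL=j^1_pL_0$, then $g(p)=\Id$, and the old and new coordinates have the same $1$-jet at $p$.
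\end{proof}

\begin{Corollary}\label{c:smooth}
In both the smooth and the analytic category, every standard operator is stable at every point under Nijenhuis perturbations vanishing there to second order. In particular, the diagonal LSA is smoothly non-degenerate in every dimension, and so is every algebra $\R^a\oplus\C^b$.
\end{Corollary}

\subsection{Splitting at points of scalar type}

\begin{Theorem}\label{t:split}
Let $\ga_1$ and $\ga_2$ be LSAs with independent invariants. Every analytic Nijenhuis operator $L=R_1(x)\oplus R_2(y)+O(|(x,y)|^2)$ takes the form $L_1(x)\oplus L_2(y)$ after an analytic change of coordinates tangent to the identity.
\end{Theorem}

\begin{proof}
Put $R=R_1\oplus R_2$, and call operators of the form $L_1(x)\oplus L_2(y)$ \emph{split}. We first split $L$ formally. Suppose that $L=L'+P+\cdots$, where $L'$ is split with linear part $R$, the block matrix $P=(P_{ij})$ is homogeneous of degree $k\ge2$, and the dots have higher degree. Moving $P_{11}(x,0)\oplus P_{22}(0,y)$ into $L'$, we may assume that it vanishes.

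In degree $k$ the equation $\mathcal N_L=0$ says that the Fr\"olicher--Nijenhuis bracket $[R,P]$ equals the degree $k$ part of $-\mathcal N_{L'}$. This is the sum of a tensor on the $x$-space and a tensor on the $y$-space. Taking the components with $x$-indices only and setting $y=0$, we find that the first summand is $[R_1,P_{11}(x,0)]=0$. The second vanishes likewise. So $R+\varepsilon P$ is Nijenhuis modulo $\varepsilon^2$.

Let $\chi_i+\varepsilon\dot\chi_i+\cdots$ be the characteristic polynomial of $R_i+\varepsilon P_{ii}$. Define vector fields $X_1$ and $X_2$, tangent to the first and second factor respectively, by $X_i\chi_i=\dot\chi_i$. They are rational and homogeneous of degree $k$, with denominators $J_{R_1}(x)$ and $J_{R_2}(y)$ respectively. Put $X=X_1+X_2$. The first-order Nijenhuis deformation $Q=P-\mathcal L_XR$ of $R$ does not change $\chi=\chi_1\chi_2$. Linearising \eqref{e:chi} gives $(Q\xi)\chi=0$ for all $\xi$, so $Q=0$. In particular,
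\begin{equation}\label{e:off}
P_{12}=R_1(x)\,\partial_yX_1-\partial_yX_1\,R_2(y).
\end{equation}

Let $X_1^{(d)}$ be the part of $X_1$ of degree $d$ in $y$, so that $X_1^{(0)}=0$. Suppose that some $X_1^{(d)}$ is not polynomial, and take the largest such $d$. By \eqref{e:off}, $\partial_yX_1^{(d)}R_2(y)$ is polynomial, and hence so is $\det R_2(y)\cdot\partial_yX_1^{(d)}$. Since $\det R_2\not\equiv0$ and the denominators depend only on $x$, the matrix $\partial_yX_1^{(d)}$ is polynomial. By Euler's formula $X_1^{(d)}$ is polynomial, a contradiction. Thus $X_1$, and likewise $X_2$, is polynomial, and the change of coordinates $\Id+X$ removes $P$. By induction, $L$ splits formally.

The projector onto the first factor is now a formal solution of the analytic equations $\Pi^2=\Pi$, $\Pi L=L\Pi$. These have only finitely many formal solutions, because the characteristic polynomial of $L$ has non-zero discriminant. By Artin's theorem \cite{Artin}, each formal solution is approximated to any order by convergent solutions, so $\Pi$ converges. Its image and kernel are involutive analytic distributions. Analytic coordinates adapted to them differ from the formal splitting coordinates by a transformation $(x,y)\mapsto(x'(x),y'(y))$, so $L$ is split in these coordinates too.
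\end{proof}

\section{Linearisation for algebras with independent invariants}\label{s:seven}

\begin{Theorem}\label{t:seven}
Let $\ga$ be an LSA with independent invariants. If every irreducible factor of $J_R$ has multiplicity at most $6$, then $\ga$ is analytically non-degenerate.
\end{Theorem}

Since $\deg J_R=n(n-1)/2$, we obtain

\begin{Corollary}\label{c:four}
Every LSA of dimension $n\le4$ with independent invariants is analytically non-degenerate.
\end{Corollary}

The proof uses the meromorphic vector field $E$ defined by $E\sigma_k=k\sigma_k$ for all $k$, or equivalently by $E\chi=n\chi-t\chi_t$. In this section subscripts $t,u,z,w$ denote partial derivatives. The main step is to show that $E$ has no poles.

\begin{Proposition}\label{p:pole}
Let $L$ be a holomorphic Nijenhuis operator near $0\in\C^n$ with $L(0)=0$ and $J_L\not\equiv0$. If $E$ has a pole along an irreducible hypersurface $D$ through the origin, then $J_L$ vanishes along $D$ to order $\nu\ge7$.
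\end{Proposition}

We need three facts from Arnold's classification \cite[\S\S 12, 15, 16]{AGV}. Let $\gm$ be the maximal ideal of $\C\{u,z\}$. For a non-zero linear form $\ell$ put $\gn_\ell=(\ell)+\gm^2$. The ideals $\gm^3$ and $\gn_\ell^2$ both have codimension $6$. Let $F\in\gm$ have no multiple factors.
\begin{itemize}
\item[(S1)] Either $F$ is non-singular or simple (of type $A$, $D$ or $E$), or $F\in\gm^4$, or $F$ has cubic part $\ell^3\neq0$ and lies in $\gn_\ell^3$.
\item[(S2)] Non-singular and simple germs are finitely determined, and only finitely many types occur near each of them. In a family of such germs of constant type, the derivative with respect to a parameter lies in the tangent space $\gm\cdot(F_u,F_z)$ to the orbit.
\item[(S3)] In suitable coordinates $F$ is quasi-homogeneous with positive weights if it is simple or of type $X_9$ or $J_{10}$. Type $X_9$ means that the lowest part of $F$ is a quartic form with distinct factors. Type $J_{10}$ means that, for the weights $(2,1)$, the lowest part is a multiple of $\prod_{i=1}^3(u-c_iz^2)$ with distinct $c_i$.
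\end{itemize}

\begin{proof}[Proof of Proposition \ref{p:pole}]
Near a smooth point of $D$ choose coordinates $(z,w)$, $w\in\C^{n-1}$, with $D=\{z=0\}$. We restrict $w$ to a small open set $\Omega$ with the following properties. On each line $w=\mathrm{const}$ the field $E$ has a pole at $z=0$, the function $J_L$ has a zero of order $\nu$, and $t\chi(t,z)$ has no multiple factors. The last requirement can be met because $J_L\not\equiv0$. Moreover, the roots $\lambda(w)$ of $\chi(t,0,w)$ have constant multiplicities, and each of them is constant or has nowhere vanishing differential. A constant root is a root along all of $D$, so it equals $0$.

The finitely many further conditions used below are given by equations and inequations in Taylor coefficients, which are holomorphic in $w$. Shrinking $\Omega$, we assume that, for every root, each condition holds either everywhere or nowhere in $\Omega$.

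Fix $w\in\Omega$ and consider the map $Y\mapsto Y\chi$ from $\C\{z\}^n$ to
$$
\C\{z\}[t]/(\chi)=\bigoplus_\lambda\C\{t-\lambda,z\}/(\chi).
$$
It is a map between free $\C\{z\}$-modules of rank $n$ with determinant $J_L$, so its image has codimension $\nu$. By \eqref{e:chi} the image is an ideal. It does not contain $t\chi_t$, since $E$ has a pole. Hence there is a root $\lambda$ such that, with $u=t-\lambda$, the ideal
$$
I=(\chi,\chi_z,\chi_{w_1},\dots,\chi_{w_{n-1}})\subset\C\{u,z\}
$$
has codimension at most $\nu$ and does not contain $t\chi_t$. It suffices to prove that the strictly larger ideal $I^+=I+(t\chi_t)$ has codimension at least $6$. Put $f(u,z,w)=\chi(\lambda(w)+u,z,w)$.

\smallskip
\emph{Case 1: $\dd\lambda\ne0$}, say $\lambda_{w_1}\ne0$. The ideal $I$ contains $f_z$ and $\chi_{w_1}=f_{w_1}-\lambda_{w_1}f_u$. If $f$ were non-singular or simple, (S2) would give $f_{w_1}\in\gm\cdot(f_u,f_z)$. Then $\chi_t=f_u\in I$, which is false. By (S1), therefore, $f\in\gm^4$ for all $w$, or $f\in\gn^3_{\ell(w)}$ for all $w$ with $\ell(w)$ holomorphic. So $f$ and all its first derivatives lie in $\gm^3$ or in $\gn_\ell^2$, respectively. The same is then true of $I^+$, as required.

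\smallskip
\emph{Case 2: $\lambda\equiv0$}, so that $u=t$ and $f=\chi$. Suppose that $F=tf$ is quasi-homogeneous in some coordinates on the $(t,z)$-plane, and let $Z$ be the Euler field with $ZF=F$. Then $Zt=at$ and $Zf=(1-a)f$ for some function $a$. The number $a(0)$ is an eigenvalue of the linear part of $Z$, so $a(0)\ne0$. But $a\,tf_t=Zf-Z(z)f_z\in I$, a contradiction.

By (S1) and (S3) there remain two possibilities.
\begin{itemize}
\item[(a)] $F\in\gm^4$. Give $(t,z)$ the weights $(1,1)$ and put $\zeta=z$, $d=3$.
\item[(b)] $F\in\gn_t^3$ and its cubic part is a non-zero multiple of $t^3$. Give $(t,z)$ the weights $(2,1)$ and put $\zeta=z^2$, $d=4$.
\end{itemize}
In both cases there are exactly six monomials of weight less than $d$, none of them occurs in $f$, and the part $f_0$ of $f$ of weight $d$ is a binary form in $(t,\zeta)$. Since $F$ is not of type $X_9$ or $J_{10}$, the form $tf_0$ is divisible by $\ell^2$ for some non-zero linear form $\ell$ in $(t,\zeta)$, which we may take holomorphic in $w$. Thus either $\ell=t$ divides $f_0$ for all $w$, or $\ell^2$ divides $f_0$ for all $w$.

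Let $I'$ be the ideal of series which have no terms of weight less than $d$ and whose part of weight $d$ is divisible by $\ell$. It has codimension $7$. Under either alternative it contains $f$, $f_{w_i}$, $tf_t$, $zf_z$ and $tf_z$. Hence $I^+\subset I'+\C f_z$, and this space has codimension at least $6$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:seven}]
Complexify $L=R+O(|x|^2)$. The lowest homogeneous part of $\sigma_k$ is the corresponding coefficient $\sigma_k^R$ for $R$, and the lowest part of $J_L$ is $J_R$. If $J_L$ were divisible by $h^7$ with $h(0)=0$, then $J_R$ would be divisible by the seventh power of the lowest part of $h$. So by Proposition \ref{p:pole} the field $E$ is holomorphic at the origin. It is real, being the unique solution of a real linear system.

The terms of degree $k-1$ in the equations $E\sigma_k=k\sigma_k$ give $E(0)=0$, since $J_R\not\equiv0$. The terms of degree $k$ then show that the linear part of $E$ is $\sum x_i\partial_{x_i}$. By Poincar\'e's theorem, $E=\sum x_i\partial_{x_i}$ after an analytic change of coordinates tangent to the identity. In the new coordinates $\sigma_k$ is homogeneous of degree $k$, so $\sigma_k=\sigma_k^R$. By Proposition \ref{p:unique}, $L=R$.
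\end{proof}

\section{Linearisation for algebras with a unit}\label{s:unit}

\subsection{Classification by deformations}

In this section $\ga=(V,*)$ is an LSA with a two-sided unit $e$, so that $\sL_e=R(e)=\Id$. Its invariants need not be independent. A \emph{deformation} of $\ga$ is a germ at $t=0$ of a family $\ga_t=(V,*_t)$ of LSAs with $*_0=*$. Two deformations are \emph{equivalent} if they are related by a family of isomorphisms $g_t$ of the same regularity.

Let $L=R+O(|x|^2)$ be Nijenhuis. By Lemma \ref{l:lin} below, for each small $t$ there is exactly one point near the origin at which $L=t\,\Id$. The isotropy algebras at these points form a deformation $\ga_t(L)$, whose equivalence class is an invariant of $L$.

\begin{Theorem}\label{t:class}
The map $L\mapsto\ga_t(L)$ is a bijection between germs of analytic Nijenhuis operators $L=R+O(|x|^2)$, up to analytic changes of coordinates, and analytic deformations of $\ga$, up to equivalence.
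\end{Theorem}

We say that $\ga$ has \emph{real spectrum} if all eigenvalues of $R(x)$ are real for all $x\in V$.

\begin{Theorem}\label{t:rigid}
An LSA with a unit is analytically non-degenerate if and only if it is rigid. An LSA with a unit and real spectrum is smoothly non-degenerate if and only if it is rigid.
\end{Theorem}

We replace $L$ by the family of singular foliations spanned by the columns of $L-t$. These come from the Lie algebroids of \cite{KSM}, and describing a structure by a one-parameter family of foliations is familiar from Veronese webs \cite{GZ}. We linearise each foliation by means of an Euler-like vector field, an idea which goes back to \cite{GS}. We then recover $L$ by division and Moser's path method \cite{Moser}.

\subsection{Linearisation of the foliations}

The next two lemmas hold in both the smooth and the analytic category. The first is a standard fact, proved here for completeness.

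\begin{Lemma}\label{l:transport}
Let $X(t,x)$ be a family of vector fields on $V$ with $X(t,0)=0$ and $\dd_xX(0,0)=\Id$. Let $m\in\{1,2\}$, and let $A(t,x)$ be a square matrix with $A(0,0)=(m-1)\Id$. For each vector-valued germ $h=O(|x|^m)$, the equation $Xf-Af=h$ has exactly one solution $f=O(|x|^m)$.
\end{Lemma}

\begin{proof}
Let $\psi_s$ be the flow of $-X$, and define $F_s$ by $\partial_sF_s=F_sA(t,\psi_s)$, $F_0=\Id$. On a small neighbourhood of the origin and for $s\ge0$ we have $|\psi_s|\le \exp(-0.9s)|x|$ and $\|F_s\|\le\exp((m-0.9)s)$. The equation is equivalent to $\partial_s\bigl(F_sf(t,\psi_s)\bigr)=-F_sh(t,\psi_s)$. For $f=O(|x|^m)$ this means that
$$
f=\int_0^\infty F_s\,h(t,\psi_s)\,\dd s .
$$
The integrand is $O(\exp(-0.7s)|x|^m)$. In the analytic case this estimate holds on a complex neighbourhood, so $f$ is analytic. In the smooth case, induction on the variational equations shows that each derivative of $\psi_s$ and $F_s$ in $(t,x)$ obeys the same exponential bound, up to a factor polynomial in $s$. Here we use $X(t,0)=0$. So the integral converges with all its derivatives.
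\end{proof}

\begin{Lemma}\label{l:lin}
Let $L=R+O(|x|^2)$ be Nijenhuis. Near the origin the equation $L(x)=t\,\Id$ has a unique solution $x=\gamma(t)=te+O(t^2)$. Let $R_t$ be the operator of the isotropy algebra at $\gamma(t)$. There are coordinates $u=\phi_t(x)=x-\gamma(t)+O(|x-\gamma(t)|^2)$ in which
$$
L-t=R_t(u)\,U(t,u),\qquad U(t,0)=\Id .
$$
\end{Lemma}

\begin{proof}
Regard $e$ as a constant vector field, and put $K=L-t$ and $X=Ke=x-te+O(|x|^2)$. The field $X$ has a unique zero $\gamma(t)$ near the origin. Its linear part $B_t$ there satisfies $B_0=\Id$. Move the origin to $\gamma(t)$ and solve $Xf-B_tf=B_tx-X$ by Lemma \ref{l:transport} with $m=2$. In the coordinates $u=x+f$ we have $X=B_tu$.

In these coordinates the identity $\mathcal L_XK=K\mathcal L_eK$ from \eqref{e:nij} becomes
\begin{equation}\label{e:K}
X(K)=B_tK+KC,\qquad C=\mathcal L_eK-B_t,\qquad C(0,0)=R(e)-\Id=0,
\end{equation}
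where $X(K)$ is the entrywise derivative. Put $C_t=C(t,0)$. At $u=0$ we get $B_tK+KC_t=0$, so $K(t,0)=0$ for small $t$. This proves the first claim.

The terms of \eqref{e:K} linear in $u$ give $X(R_t)=B_tR_t+R_tC_t$. By Lemma \ref{l:transport} with $m=1$, there is a matrix $U=\Id+O(|u|)$ with $X(U)=UC-C_tU$. Then $K$ and $R_tU$ satisfy the same linear equation \eqref{e:K}, and their difference is $O(|u|^2)$. By the uniqueness in Lemma \ref{l:transport} with $m=2$, they are equal.
\end{proof}

\subsection{Recovering the operator}

Call a germ $K(t,x)=R(x)-t+O(|(t,x)|^2)$ \emph{admissible} if it is a Nijenhuis operator in $x$ for each $t$. If $\Psi_t(x)=x+O(|(t,x)|^2)$, then the pull-back $\Psi^*K$, taken for each $t$, is again admissible.

\begin{Lemma}\label{l:recover}
In the analytic category, for each admissible $K$ there is a unique germ $L_K(x)$ such that $L_K-t=KU$ with $U(t,x)$ invertible. It is a Nijenhuis operator with linear part $R$, and $L_{\Psi^*K}$ is equivalent to $L_K$ under a change of coordinates fixing the origin.

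If $\ga$ has real spectrum, the same holds in the smooth category for $K=R-t$ and its pull-backs.
\end{Lemma}

\begin{proof}
Let $\mathcal F$ be the module of vector fields $KW$, where $W=W(t,x)$ is arbitrary. Since $\mathcal N_K=0$, it is closed under the Lie bracket in $x$.

\emph{Division.} The Weierstrass--Malgrange preparation theorem \cite{Mal} says that a finitely generated module over the germs in $(t,x)$ is generated over the germs in $x$ by any finite set which spans it modulo $(x_1,\dots,x_n)$. Since $K(t,0)=-t(\Id+O(t))$, every vector field $Y(t,x)$ is therefore congruent modulo $\mathcal F$ to a field independent of $t$. Applied to the columns of $t\,\Id$, this gives $L(x)-t=KU$. Comparing the terms of degree at most one, we get $U(0,0)=\Id$ and $L=R+O(|x|^2)$. In particular, the columns of $L-t$ generate $\mathcal F$.

\emph{A field $Z\in\mathcal F$ independent of $t$ is zero.} For fixed small $x$, the function $(L(x)-t)^{-1}Z(x)$ is rational in $t$ and vanishes at infinity. In the analytic case it is holomorphic in a disc containing the spectrum of $L(x)$, so it is zero. In the smooth case it has no small real poles, and it remains to see that $L(x)$ has real spectrum.

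In that case $\det(L(x)-t)$ equals $\det R(v(t))$ times a non-vanishing factor, where $v(t)=\Psi_t(x)-te$. Fix a small $\delta>0$ and let $x$ be sufficiently small. Each of the $n$ ordered eigenvalues of $R(v(t))$ is positive at $t=-\delta$ and negative at $t=\delta$, so it vanishes in between. The polynomial $\det R$ is hyperbolic with respect to $e$. Hence its order of vanishing at any point equals its order of vanishing there in the direction $e$ \cite[Lemma 8.7.2]{Hor}. So if $k$ eigenvalues vanish at $t_0$, then $\det R(v(t))=O(|t-t_0|^k)$. Thus $\det(L(x)-t)$ has $n$ real roots counted with multiplicity.

It follows that $L=L_K$ is unique. It also follows that $L$ is Nijenhuis: for constant $\xi,\eta$ the field $\mathcal N_L(\xi,\eta)=\mathcal N_{L-t}(\xi,\eta)$ lies in $\mathcal F$ and is independent of $t$.

\emph{Equivalence.} Put $\Psi^s=(1-s)x+s\Psi$, $K^s=(\Psi^s)^*K$ and $L^s=L_{K^s}$. Near any $s_0\in[0,1]$ we repeat the above with $s$ as an additional parameter, so that $\mathcal F$ is now generated by the columns of $K^s$. We have $\partial_sK^s=\mathcal L_YK^s$ with $Y=(\dd_x\Psi^s)^{-1}\partial_s\Psi^s$, and hence $\partial_s-\mathcal L_Y$ preserves $\mathcal F$. Choose $Z(s,x)\equiv Y$ modulo $\mathcal F$. Since $\mathcal F$ is closed under brackets, $\partial_s-\mathcal L_Z$ also preserves $\mathcal F$.

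Applying this operator to $(L^s-t)\xi$ with $\xi$ constant gives $(\partial_sL^s-\mathcal L_ZL^s)\xi\in\mathcal F$. This field is independent of $t$, so $\partial_sL^s=\mathcal L_ZL^s$. Both $Y$ and $K^s$ vanish at $(t,x)=(0,0)$, so $Z(s,0)=0$. Thus the flow of $-Z$ identifies the germs $L^s$ for $s$ near $s_0$. As $[0,1]$ is connected, $L^1$ is equivalent to $L^0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:class}]
Let $\ga_t$ be a deformation with multiplication operators $\sL^t$ and $R_t$. Define $e_t$ by $e*_te_t=e$, and put $M=R_t(e_t)-\Id$. Applying $[\sL^t_e,\sL^t_\xi]=\sL^t_{e*_t\xi-\xi*_te}$ to $e_t$ gives $[\sL^t_e,M]+MR_t(e)=0$. Since $\sL^t_e$ and $R_t(e)$ are close to $\Id$, we get $M=0$. So $e_t$ is a right unit, and after passing to an equivalent deformation we may assume that $R_t(e)=\Id$. Put
$$
K=R_t(x)-t=R_t(x-te).
$$

The operator $L_K$ satisfies $L_K(x)-t=R_t(x-te)U(t,x)$. At $x=se$ this gives $L_K(se)=s\,\Id$ and $U(t,se)=\Id$. Differentiating in $x$ at $x=te$, we find that $\ga_t(L_K)=\ga_t$. So the map is surjective.

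Now let $L$ be any operator admitting isomorphisms $g_t:\ga_t(L)\to\ga_t$. After a linear change of coordinates we may assume that $g_0=\Id$. With $\phi_t$ from Lemma \ref{l:lin}, put
$$
\Psi_t=g_t\phi_t+te=x+O(|(t,x)|^2).
$$
That lemma gives $L-t=(\Psi^*K)U'$ with $U'$ invertible. By Lemma \ref{l:recover}, $L=L_{\Psi^*K}$ is equivalent to $L_K$. So the map is injective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:rigid}]
The $GL(V)$-orbit of the product $*$ is a semialgebraic embedded submanifold of the space of all products. If $\ga$ is rigid, the curve $\ga_t(L)$ lies in this orbit. So there are isomorphisms $g_t:\ga_t(L)\to\ga$ with $g_0=\Id$, of the same regularity as $L$. The last paragraph of the preceding proof, with $K=R-t$, shows that $L$ is equivalent to $L_K=R$. It applies in the smooth category when the spectrum is real.

If $\ga$ is not rigid, the curve selection lemma \cite[Proposition 8.1.13]{BCR} gives an analytic deformation with $\ga_t\not\cong\ga$ for $t>0$. By Theorem \ref{t:class} it comes from an analytic operator $L$. All isotropy algebras of $R$ are equal to $\ga$, so $L$ is not linearisable, even smoothly.
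\end{proof}

\section{Applications}\label{s:appl}

\subsection{Degenerate algebras with independent invariants}

\begin{Theorem}\label{t:counter}
For every $n\ge5$ there is an $n$-dimensional LSA with independent invariants and a polynomial Nijenhuis operator $L=R+O(|x|^2)$ which is not linearisable formally, analytically or smoothly.
\end{Theorem}

The construction is modelled on the one-parameter family of homogeneous hypersurfaces containing the Cayley hypersurface, found by M.\,Eastwood and V.\,Ezhov \cite{EE}. LSAs attached to Cayley hypersurfaces are studied in \cite{CK,Fox}.

\begin{proof}
Let $m=n-1$, $V=\R[z]/(z^{m+1})$ and $e=1+z^m$. Define operators on $V$ by
$$
Hz^j=jz^j,\qquad D_kz^j=(m-k+tj)\,z^{j+k}\quad(k\ge1).
$$
Then $D_k=0$ for $k\ge m$, and a direct computation gives
$$
[H,D_k]=kD_k,\qquad [D_k,D_l]=t(l-k)D_{k+l}.
$$
So $\Id,H,D_1,\dots,D_{m-1}$ span a Lie algebra $\mathfrak g_t$, and evaluation at $e$ maps it bijectively onto $V$. Let $\sL_\xi\in\mathfrak g_t$ be the element with $\sL_\xi e=\xi$, and put $\xi*_t\eta=\sL_\xi\eta$. The element $[\sL_\xi,\sL_\eta]$ of $\mathfrak g_t$ sends $e$ to $\xi*_t\eta-\eta*_t\xi$. Hence $*_t$ is left-symmetric, and its commutator Lie algebra is $\mathfrak g_t$. The element $e$ is a unit, and the other products are
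$$
z^k*_tz^j=\Bigl(1+\frac{tj}{m-k}\Bigr)z^{k+j},\qquad z^m*_tz^j=\frac jm\,z^j\qquad(1\le k<m,\ 1\le j\le m).
$$
Thus $R_t(x)=R(x)+tN(x)$, where $N(x)$ is nilpotent. We take $\ga=(V,*_0)$.

At the point $x=z$ the operator $R$ acts by $e\mapsto z\mapsto z^2\mapsto\dots\mapsto z^m\mapsto z/m$. Its eigenvalues are $0$ and the $m$-th roots of $1/m$, so they are simple. Since $R(x+se)=R(x)+s$, each of them has non-zero differential. These differentials are eigenvectors of $R^*$ for distinct eigenvalues, so they are independent. Hence $\ga$ has independent invariants.

Consider the polynomial operator
\begin{equation}\label{e:counter}
L=R\,(\Id-N)^{-1}=R+RN+RN^2+\cdots .
\end{equation}
It satisfies $L-t=(R_t-t)(\Id-N)^{-1}$, so $L=L_K$ for $K=R_t-t$. By Lemma \ref{l:recover} it is Nijenhuis, and by the proof of Theorem \ref{t:class} its isotropy algebra at $te$ is $(V,*_t)$.

A formal linearisation of $L$ would give an isomorphism between $*_t$ and $*_0$ over $\R[[t]]$, namely its differential along the curve $te$. But the derived algebra of $\mathfrak g_0$ is abelian, whereas that of $\mathfrak g_t$ contains $D_1$ and $D_2$, and $[D_1,D_2]=tD_3\ne0$ because $m\ge4$. So there is no formal linearisation, and hence no smooth or analytic one.
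\end{proof}

\begin{Ex}
For $n=5$, in the basis $e,z,z^2,z^3,z^4$, the operator \eqref{e:counter} is $R(\Id+N+N^2+N^3)$ with
$$
R=\begin{pmatrix}
x_0&0&0&0&0\\ x_1&x_0&0&0&\frac14x_1\\ x_2&x_1&x_0&0&\frac12x_2\\
x_3&x_2&x_1&x_0&\frac34x_3\\ x_4&x_3&x_2&x_1&x_0+x_4
\end{pmatrix},\qquad
N=\begin{pmatrix}
0&0&0&0&0\\ 0&0&0&0&0\\ 0&\frac13x_1&0&0&0\\
0&\frac23x_2&\frac12x_1&0&0\\ 0&x_3&x_2&x_1&0
\end{pmatrix}.
$$
\end{Ex}

\subsection{The algebra of symmetric matrices}

Let $V$ be the space of real symmetric $m\times m$ matrices. For $\xi\in V$ let $\underline\xi$ be the lower triangular matrix with $\underline\xi+\underline\xi^\top=\xi$. Vinberg's product \cite{Vin}
$$
\xi*x=\underline\xi\,x+x\,\underline\xi^\top
$$
is left-symmetric, and the identity matrix is its unit.

\begin{Theorem}\label{t:sym}
For every $m$, this algebra is smoothly and analytically non-degenerate.
\end{Theorem}

\begin{proof}
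By Theorem \ref{t:rigid} it suffices to show that the algebra has real spectrum and is rigid.

Suppose that $R(x)\xi=\lambda\xi$ with $\lambda\notin\R$ and $\xi$ complex, so that $\xi*(x-\lambda)=0$. The leading principal minors of $x-\lambda$ are non-zero, so $x-\lambda=TT^\top$ with $T$ invertible, complex and lower triangular. Then $T^{-1}\underline\xi\,T$ is both lower triangular and skew-symmetric, and hence $\xi=0$. So the spectrum is real.

The operators $\sL_\xi$ form a Borel subalgebra $\mathfrak b$ of $\mathfrak{gl}_m\subset\mathfrak{gl}(V)$. Since $V$ is absolutely irreducible, $\mathfrak{gl}(V)=\mathfrak{gl}_m\oplus W$, where $W$ is a sum of non-trivial irreducible $\mathfrak{sl}_m$-modules. The cohomology of $\mathfrak b$ is computed by cochains of weight zero. There are no such cochains with values in $\mathfrak{gl}_m/\mathfrak b$. By Kostant's theorem \cite{Kos}, the cohomology of $[\mathfrak b,\mathfrak b]$ with values in the irreducible module of highest weight $\mu$ has the weights $w(\mu+\rho)-\rho$, where $w$ runs over the Weyl group and $\rho$ is half the sum of the positive roots. These are non-zero for $\mu\neq0$, so $H^*(\mathfrak b,W)=0$. Hence $H^1(\mathfrak b,\mathfrak{gl}(V)/\mathfrak b)=0$.

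By Richardson's theorem \cite{Rich}, this vanishing implies that every subalgebra of $\mathfrak{gl}(V)$ close to $\mathfrak b$ is conjugate to $\mathfrak b$ by an element close to $\Id$. As in the proof of Theorem \ref{t:class}, a left-symmetric product close to $*$ has a right unit $e'$ close to $e$. The product is determined by $e'$ and by its Lie algebra of left multiplications. We conjugate this Lie algebra to $\mathfrak b$, and then move $e'$ to $e$ by an element of $\exp\mathfrak b$, which is possible because $\mathfrak b\,e=V$. So the algebra is rigid.
\end{proof}

\begin{Remark}
For an LSA with a unit and independent invariants, the hypersurface $\det R=0$ is a linear free divisor. The closely related rigidity problem for such divisors was studied by M.\,Torielli \cite{Tor}.
\end{Remark}

\subsection{Direct sums of non-degenerate algebras}

\begin{Theorem}\label{t:sums}
Let $\ga_1$ and $\ga_2$ be analytically non-degenerate LSAs. If both have independent invariants, or both have a unit, then $\ga_1\oplus\ga_2$ is analytically non-degenerate. For algebras with a unit and real spectrum, the same holds in the smooth category.
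\end{Theorem}

\begin{proof}
For independent invariants, split the operator by Theorem \ref{t:split} and linearise each summand. In the other cases, by Theorem \ref{t:rigid}, we must show that a direct sum of rigid LSAs with units is rigid.

First, a rigid LSA with a unit $e$ has no non-zero derivations. Indeed, let $Z$ be a derivation, so that $[Z,\sL_\xi]=\sL_{Z\xi}$ and $Ze=0$. The form $\xi\mapsto\tr\sL_\xi$ vanishes on commutators and on the image of $Z$. Hence the operators $\sL_\xi+s(\tr\sL_\xi)Z$ define a left-symmetric product for every $s$, and $e$ is its right unit. For small $s$ this product has a unit by rigidity, and the unit must be $e$. As $\tr\sL_e\ne0$, we get $Z=0$.

Now take a left-symmetric product $*'$ on $V_1\oplus V_2$ close to that of $\ga_1\oplus\ga_2$, with left multiplications $\sL'$. Let $e_1$ be the unit of $\ga_1$. The operator $\sL'_{e_1}$ is close to the projector onto $V_1$. After a linear change close to $\Id$, its spectral subspaces for the eigenvalues near $1$ and near $0$ are $V_1$ and $V_2$. The map $\mathrm{ad}\,\sL'_{e_1}$ preserves the space of all $\sL'_\xi$ and has only small eigenvalues on it, because $e_1$ is central in $\ga_1\oplus\ga_2$. On off-diagonal matrices its eigenvalues are close to $\pm1$. So every $\sL'_\xi$ preserves $V_1$ and $V_2$.

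For $\xi\in V_1$ put $D_\xi=\sL'_\xi|_{V_2}$. For $\eta\in V_2$, left symmetry gives
$$
[D_\xi,\sL'_\eta]-\sL'_{D_\xi\eta}=-D_{\eta*'\xi}\quad\text{on }V_2 .
$$
Since $\ga_2$ has no non-zero derivations, the left side, as a bilinear function of $(\xi,\eta)$, has norm at least $c\|D\|$ with $c>0$ independent of $*'$. The right side is $o(\|D\|)$ as $*'$ tends to the original product. Hence $D=0$, that is, $V_1*'V_2=0$. Likewise $V_2*'V_1=0$. So $*'$ is a direct sum of products close to those of $\ga_1$ and $\ga_2$, and these are rigid.
\end{proof}

\section{Conclusion and further research}

Corollary \ref{c:smooth} answers Question 1. Corollary \ref{c:four} and Theorem \ref{t:counter} show that independence of the invariants guarantees analytic non-degeneracy in dimension $n$ exactly when $n\le4$. For algebras with a unit, the correct condition in all dimensions is rigidity.

Three problems are not solved here. First, we have not proved Theorem \ref{t:seven} in the smooth category, or the smooth part of Theorem \ref{t:rigid} without the assumption of real spectrum. The foliations with real $t$ do not control the non-real eigenvalues, although Theorem \ref{t:stable} handles them for the algebras $\R^a\oplus\C^b$.

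Second, Question 3 remains open for pairs of algebras not covered by Theorem \ref{t:sums}.

Third, we do not know the largest multiplicity that can be allowed in Theorem \ref{t:seven}. It lies between $6$ and $9$, since the Jacobian of the five-dimensional counterexample has degree $10$.

\begin{thebibliography}{99}

\bibitem{AGV} V.\,I. Arnold, S.\,M. Gusein-Zade, A.\,N. Varchenko, \emph{Singularities of Differentiable Maps}, Vol.~I, Birkh\"auser, 1985.

\bibitem{Artin} M. Artin, On the solutions of analytic equations, Invent. Math. 5 (1968), 277--291.

\bibitem{BCR} J. Bochnak, M. Coste, M.-F. Roy, \emph{Real Algebraic Geometry}, Springer, 1998.

\bibitem{BKM} A.\,V. Bolsinov, A.\,Yu. Konyaev, V.\,S. Matveev, Nijenhuis geometry, Adv. Math. 394 (2022), 108001. Statement numbers refer to the 2019 preprint arXiv:1903.04603.

\bibitem{Problems} A.\,V. Bolsinov, A.\,Yu. Konyaev, V.\,S. Matveev, Research problems on relations of integrable systems, Liouville foliations, and Nijenhuis geometry, arXiv:2611.39065.

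\bibitem{CK} Y. Choi, H. Kim, A characterization of Cayley hypersurface and Eastwood and Ezhov conjecture, arXiv:math/0503249.

\bibitem{Deg} S.\,D. Degtyareva, Classification of three-dimensional linear Nijenhuis operators with functionally independent invariants, Moscow Univ. Math. Bull. 79 (2024).

\bibitem{EE} M. Eastwood, V. Ezhov, Cayley hypersurfaces, arXiv:math/0001134.

\bibitem{Fox} D.\,J.\,F. Fox, Left-symmetric algebras and homogeneous improper affine spheres, arXiv:1707.08896.

\bibitem{GZ} I.\,M. Gelfand, I. Zakharevich, Webs, Veronese curves, and bihamiltonian systems, J. Funct. Anal. 99 (1991), 150--178.

\bibitem{GS} V. Guillemin, S. Sternberg, Remarks on a paper of Hermann, Trans. Amer. Math. Soc. 130 (1968), 110--116.

\bibitem{Hor} L. H\"ormander, \emph{The Analysis of Linear Partial Differential Operators I}, Springer, 1983.

\bibitem{K1} A.\,Yu. Konyaev, Nijenhuis geometry II: Left-symmetric algebras and linearization problem for Nijenhuis operators, Differential Geom. Appl. 74 (2021), 101706.

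\bibitem{K2} A.\,Yu. Konyaev, On the linearization of certain singularities of Nijenhuis operators, arXiv:2509.10155.

\bibitem{KSM} Y. Kosmann-Schwarzbach, F. Magri, Poisson--Nijenhuis structures, Ann. Inst. H. Poincar\'e Phys. Th\'eor. 53 (1990), 35--81.

\bibitem{Kos} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961), 329--387.

\bibitem{Mal} B. Malgrange, \emph{Ideals of Differentiable Functions}, Oxford University Press, 1966.

\bibitem{MS} M. Manenti, S. Scapucci, On real-analytic non-degeneracy of left-symmetric algebras in dimension 3, arXiv:2611.16954.

\bibitem{Moser} J. Moser, On the volume elements on a manifold, Trans. Amer. Math. Soc. 120 (1965), 286--294.

\bibitem{Rich} R.\,W. Richardson, A rigidity theorem for subalgebras of Lie and associative algebras, Illinois J. Math. 11 (1967), 92--110.

\bibitem{Sca} S. Scapucci, Classification of differentially non-degenerate left-symmetric algebras in dimension 3, arXiv:2404.11282.

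\bibitem{Tor} M. Torielli, Deformations of free and linear free divisors, arXiv:1110.0366.

\bibitem{Vin} E.\,B. Vinberg, The theory of convex homogeneous cones, Trans. Moscow Math. Soc. 12 (1963), 340--403.

\bibitem{Win} A. Winterhalder, Linear Nijenhuis-tensors and the construction of integrable systems, arXiv:physics/9709008.

\end{thebibliography}

\end{document}
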